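\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\alo}{\aleph_0}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\lkfn}{$(\lm,\ka)$-FN}

\title[Freese-Nation spectra]{Freese-Nation spectra of boolean algebras, and homogeneous compacta}
\author{Claude}
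\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E04, 06E05; Secondary: 54A25, 54D30}
\keywords{Freese-Nation property, singular cardinal, scale, poset algebra, openly generated, homogeneous compactum, caliber}

\begin{document}

\begin{abstract}
The spectrum of a boolean algebra is the class of pairs $\lm\geq\ka$ of infinite cardinals for which it has the $(\lm,\ka)$-Freese-Nation property. We determine in ZFC exactly which classes are spectra. Milovich's hierarchy theorem, which compares two pairs of regular cardinals, is a special case. Apart from monotonicity, the only implication between these properties is that the $(\mu^+,\cf\mu)$-FN implies the $\mu$-FN. In particular, the equivalence of the $(\mu^+,\mu)$-FN with the $\mu$-FN fails at every singular $\mu$.

We also take up Milovich's two questions about homogeneous compacta. In ZFC, a homogeneous dyadic compactum need not be $(\cont^+,\alo)$-openly generated. If $0^\sharp$ does not exist, then some homogeneous compactum is not even $(\cont^+,\alo)$-adic, and so is not a continuous image of a product of compacta of weight at most $\cont$.
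\end{abstract}

\maketitle

\section{Introduction}

The Freese-Nation property, or FN, abstracts the interpolation theorem of propositional logic (see Heindorf and Shapiro~\cite{hs}). Fuchino, Koppelberg, and Shelah~\cite{fks} gave it one cardinal parameter, and Milovich~\cite{noeth,m} gave it a second. Throughout, a \emph{pair} is a pair $(\lm,\ka)$ of infinite cardinals with $\lm\geq\ka$, and pairs are ordered coordinatewise.

\begin{definition}[\cite{m}, 2.2]
A \lkfn\ map for a poset $P$ consists of functions $f\colon P\to[P]^{<\lm}$ and $g\colon P\to[P]^{<\ka}$ such that, whenever $p\leq q$, the interval $[p,q]$ meets both $f(p)\cap g(q)$ and $g(p)\cap f(q)$. If there is one, $P$ has the \lkfn.
\end{definition}

When $\lm=\ka$ one can take $f=g$, and the property is the $\ka$-FN of~\cite{fks}.

\begin{definition}
The \emph{spectrum} $\Spec(P)$ is the class of pairs $(\lm,\ka)$ such that $P$ has the \lkfn.
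\end{definition}

Milovich's hierarchy theorem \cite[Theorem~2.5]{m} concerns regular cardinals $\lm>\ka$ and $\lm'>\ka'$. It says that the \lkfn\ implies the $(\lm',\ka')$-FN only when $(\lm,\ka)\leq(\lm',\ka')$. A refinement \cite[Theorem~2.12]{m} lets one algebra witness many of these non-implications for a fixed $(\lm,\ka)$. On the other hand, the $(\ka^+,\ka)$-FN implies the $\ka$-FN for regular $\ka$ (\cite[Proposition~3.1]{fks}, \cite[Corollary~3.4]{m}). These results do not cover singular cardinals, and they do not say what follows from several incomparable properties together. The later work that we know of, such as \cite{sfn} and \cite{kkt}, concerns strengthenings of the FN instead.

The hierarchy has a topological side. The $(\lm,\ka)$-openly generated compacta of \cite[Definition~4.3]{m} generalize the Stone spaces of algebras with the \lkfn, and their continuous images are called $(\lm,\ka)$-adic. Write $\cont=2^{\alo}$. Milovich observed that every homogeneous compactum then known, including the unusual ones of \cite{vm} and \cite{amal}, is an image of a product of compacta of weight at most $\cont$. He asked whether some homogeneous compactum is not $(\cont^+,\alo)$-openly generated, and whether some homogeneous compactum is not $(\cont^+,\alo)$-adic \cite[Question~4.11]{m}.

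In Section~\ref{spec}, we prove our main result, Theorem~\ref{main}: a class of pairs is the spectrum of a boolean algebra iff it is upward closed, contains some $(\lm,\alo)$, and contains $(\mu,\mu)$ whenever it contains $(\mu^+,\cf\mu)$. No regularity or cardinal arithmetic is assumed. In Section~\ref{trees}, we develop a method for building homogeneous compacta. In Section~\ref{cpct}, we answer Milovich's first question positively in ZFC, and we use that method to answer the second positively under a hypothesis that holds unless $0^\sharp$ exists. We do not settle the second question in ZFC.

\section{Finding every corner of the hierarchy}\label{spec}

Every spectrum is upward closed. Also, $(|P|^+,\alo)\in\Spec(P)$ for infinite $P$, as witnessed by $f(p)=P$ and $g(p)=\{p\}$, and a finite poset has all the properties. There is one more constraint. For regular $\mu$ it is the result of \cite{fks,m} quoted above, and our recursion is modeled on the ones used there.

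\begin{lemma}\label{collapse}
For every infinite cardinal $\mu$, the $(\mu^+,\cf\mu)$-FN implies the $\mu$-FN.
\end{lemma}
\begin{proof}
Let $(f,g)$ be a $(\mu^+,\cf\mu)$-FN map for $P$. Cover $P$ by a transfinite sequence of sets $C_\alpha$ of size at most $\mu$ such that $f(p)\subseteq C_\alpha$ for all $p\in C_\alpha$. Put $P_\alpha=\bigcup_{\beta<\alpha}C_\beta$, and well-order $L_\alpha=C_\alpha\setminus P_\alpha$ by $\sqsubseteq$ in type at most $\mu$. By recursion on $\alpha$, for $x\in L_\alpha$ set
\[
h(x)=\{y\in L_\alpha:y\sqsubseteq x\}\cup\bigcup\{h(z):z\in g(x)\cap P_\alpha\}.
\]
Since $|g(x)|<\cf\mu$, induction gives $|h(x)|<\mu$.

We show by induction on $\alpha$ that if $x\in L_\alpha$ and $y\in P_{\alpha+1}$ are comparable, then some element of $h(x)\cap h(y)$ lies between them. If $y\in L_\alpha$, take the $\sqsubseteq$-smaller of $x$ and $y$. If $y\in P_\alpha$, choose $z\in g(x)\cap f(y)$ between $x$ and $y$. Then $z\in P_\alpha$, so by induction some element of $h(z)\cap h(y)$ lies between $z$ and $y$. As $h(z)\subseteq h(x)$, this element works.
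\end{proof}

The next lemma allows us to build all our examples as posets. For $p\in P$, let $\hat p$ be the set of upward closed subsets of $P$ that contain $p$. Let $B(P)$ be the algebra that the $\hat p$ generate on the set of all upward closed subsets of $P$. This is the usual poset algebra (see~\cite{abkr}). Call the sets $\hat p$ and $-\hat p$ \emph{literals}. A finite meet of literals is empty iff it has terms $\hat p$ and $-\hat q$ with $p\leq q$.

\begin{lemma}\label{transfer}
For every poset $P$, we have $\Spec(B(P))=\Spec(P)$.
\end{lemma}
\begin{proof}
For $s\subseteq P$, let $\langle s\rangle$ be the subalgebra generated by $\{\hat p:p\in s\}$. For each $a\in B(P)$, fix a finite $s(a)$ with $a\in\langle s(a)\rangle$.

Given a \lkfn\ map $(f,g)$ for $P$, put $F(a)=\langle\bigcup f[s(a)]\rangle$ and $G(a)=\langle\bigcup g[s(a)]\rangle$. These have sizes less than $\lm$ and $\ka$. Suppose $a\subseteq b$. Write $a=\bigcup_k a_k$ and $-b=\bigcup_l b_l$ as finite unions of nonempty meets of literals from $s(a)$ and $s(b)$, respectively. Since $a_k\cap b_l=\varnothing$, there are $p\leq q$ such that $\hat p$ is a term of one of $a_k,b_l$ and $-\hat q$ is a term of the other. If $\hat p$ is a term of $a_k$, let $c_{kl}=\hat r$ with $r\in[p,q]\cap f(p)\cap g(q)$. Otherwise, let $c_{kl}=-\hat r$ with $r\in[p,q]\cap g(p)\cap f(q)$. Either way, $a_k\subseteq c_{kl}\subseteq -b_l$ and $c_{kl}\in F(a)\cap G(b)$. Hence $\bigcup_k\bigcap_l c_{kl}\in[a,b]\cap F(a)\cap G(b)$. Exchanging $f$ and $g$ gives the other interpolant.

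Conversely, given a \lkfn\ map $(F,G)$ for $B(P)$, put $f(p)=\bigcup s[F(\hat p)]$ and $g(p)=\bigcup s[G(\hat p)]$. It suffices to show that $s(c)$ meets $[p,q]$ whenever $\hat p\subseteq c\subseteq\hat q$. Let $U$ be the upward closure of $\{p\}$, and let $V$ be that of $U\cap s(c)$. Then $U\in c$ and $V\cap s(c)=U\cap s(c)$, so $V\in c$. Thus $q\in V$, as required.
\end{proof}

We will use the following pigeonhole principle.
\begin{itemize}
\item[$(*)$] If $\nu<\lm$ are infinite cardinals and $|H_\xi|<\lm$ for all $\xi<\nu^+$, then $|\bigcup_{\xi\in J}H_\xi|<\lm$ for some $J\in[\nu^+]^\nu$.
\end{itemize}
Indeed, if $\nu<\cf\lm$, then any $J$ works. Otherwise, $\nu^+$ of the sizes $|H_\xi|$ have a common bound below $\lm$, and we choose $J$ among those indices.

Our first example omits the pairs below a given off-diagonal pair, and no others.

\begin{lemma}\label{offdiag}
For all infinite $\lm>\ka$, there is a poset that has the $(\lm^+,\alo)$-FN and the $\ka^+$-FN but lacks the \lkfn.
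\end{lemma}
\begin{proof}
Let $P$ consist of elements $a_\xi$ and $x_{\delta,\alpha}$ for $\xi,\delta<\ka^+$ and $\alpha<\lm$. The only strict relations are $a_\xi<x_{\delta,\alpha}$ for $\xi<\delta$. Then $|P|=\lm$, and $p\mapsto\{q:q\leq p\}$ is a $\ka^+$-FN map.

Suppose $(f,g)$ is a \lkfn\ map. By $(*)$, there is $J\in[\ka^+]^\ka$ such that $H=\bigcup_{\xi\in J}f(a_\xi)$ has size less than $\lm$. Choose $\delta<\ka^+$ with $J\subseteq\delta$, and then $\alpha$ with $x=x_{\delta,\alpha}\notin H$. For $\xi\in J$, the interval $[a_\xi,x]=\{a_\xi,x\}$ meets $f(a_\xi)\cap g(x)$, so $a_\xi\in g(x)$. Hence $|g(x)|\geq\ka$, a contradiction.
\end{proof}

Our second example shows that the cofinality in Lemma~\ref{collapse} cannot be increased. It relies on Shelah's ZFC theorem on scales \cite[Chapter~II]{sh}. This says that if $\mu$ is singular and $\theta=\cf\mu$, then there are an increasing sequence $(\mu_k)_{k<\theta}$ of infinite regular cardinals cofinal in $\mu$ and a sequence $(\varphi_\alpha)_{\alpha<\mu^+}$ that is increasing and cofinal in $(\prod_{k<\theta}\mu_k,<^*)$. Here $\varphi<^*\psi$ means that $\varphi(k)<\psi(k)$ for all sufficiently large $k<\theta$.

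\begin{lemma}\label{diag}
If $\mu$ is singular and $\theta=\cf\mu$, then there is a poset of size $\mu^+$ that has the $(\mu^+,\theta^+)$-FN but lacks the $\mu$-FN.
\end{lemma}
\begin{proof}
Fix a scale as above, and injections $e_\delta\colon\delta\to\theta$ for $\delta<\theta^+$. The poset $Q$ has three levels. The bottom is a disjoint union of sets $A_\xi$ of size $\mu$, for $\xi<\theta^+$. The middle consists of $z_{\xi,\zeta}$ for $\xi<\theta^+$ and $\zeta<\mu$. The top consists of $x_{\delta,\alpha}$ for $\delta<\theta^+$ and $\alpha<\mu^+$. The order is generated by
\[
a<z_{\xi,\zeta}\quad(a\in A_\xi),\qquad\qquad
z_{\xi,\varphi_\alpha(e_\delta(\xi))}<x_{\delta,\alpha}\quad(\xi<\delta).
\]
Let $Q_0$ be the union of the two lower levels, so that $|Q_0|=\mu$. Put $f(p)=Q_0\cup\{p\}$ for all $p$, and $g(p)=\{p\}$ for $p\in Q_0$. For $x$ in the top level, let $g(x)$ consist of $x$ and the at most $\theta$ middle elements below $x$. Every element strictly below $x$ is below or equal to one of these, so $(f,g)$ is a $(\mu^+,\theta^+)$-FN map.

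Suppose $h$ is a $\mu$-FN map for $Q$. For each $i<\theta$ we apply $(*)$ twice. First, for each $\xi<\theta^+$, choose $A_{\xi,i}\subseteq A_\xi$ of size $\mu_i$ such that $|\bigcup h[A_{\xi,i}]|<\mu$. Second, choose $J_i\in[\theta^+]^\theta$ such that
\[
H_i=\bigcup\{h(a):\xi\in J_i,\ a\in A_{\xi,i}\}
\]
has size less than $\mu$. Fix $\delta<\theta^+$ with $J_i\subseteq\delta$ for all $i$. Define $\psi_i\in\prod_k\mu_k$ by
\[
\psi_i(k)=\sup\{\zeta<\mu_k: z_{\xi,\zeta}\in H_i\text{ for some }\xi\}
\]
when $\mu_k>|H_i|$, and $\psi_i(k)=0$ otherwise. Choose $\alpha<\mu^+$ so large that $\psi_i<^*\varphi_\alpha$ for all $i<\theta$ and $x=x_{\delta,\alpha}$ is not in $\bigcup_iH_i$.

Fix $i<\theta$. Since $e_\delta[J_i]$ is unbounded in $\theta$, there is $\xi\in J_i$ such that $k=e_\delta(\xi)$ satisfies $\mu_k>|H_i|$ and $\psi_i(k)<\varphi_\alpha(k)$. Thus $z=z_{\xi,\varphi_\alpha(k)}\notin H_i$. For each $a\in A_{\xi,i}$, we have $[a,x]=\{a,z,x\}$, and neither $z$ nor $x$ is in $h(a)$. Hence $a\in h(x)$. So $|h(x)|\geq\mu_i$ for every $i<\theta$, which contradicts $|h(x)|<\mu$.
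\end{proof}

\begin{theorem}\label{main}
For a class $\mcS$ of pairs, the following are equivalent.
\begin{enumerate}
\item\label{m1} $\mcS$ is the spectrum of a boolean algebra.
\item\label{m2} $\mcS$ is the spectrum of a poset.
\item\label{m3} $\mcS$ is upward closed, $(\lm,\alo)\in\mcS$ for some $\lm$, and, for every infinite $\mu$,
\[
(\mu^+,\cf\mu)\in\mcS\ \Longrightarrow\ (\mu,\mu)\in\mcS.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{transfer} gives $\eqref{m1}\Leftrightarrow\eqref{m2}$. Lemma~\ref{collapse} and the remarks before it give $\eqref{m2}\Rightarrow\eqref{m3}$.

Assume \eqref{m3}. The pairs outside $\mcS$ form a set. The spectrum of a disjoint union of mutually incomparable posets is the intersection of their spectra, because each interval lies in one summand. So it suffices to find, for each pair $(\lm,\ka)\notin\mcS$, a poset whose spectrum includes $\mcS$ and omits $(\lm,\ka)$.

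Case $\lm>\ka$: No member of $\mcS$ is below $(\lm,\ka)$, so every member is above $(\lm^+,\alo)$ or $(\ka^+,\ka^+)$. Use Lemma~\ref{offdiag}.

Case $\lm=\ka$ regular: By \eqref{m3}, $(\ka^+,\ka)\notin\mcS$. The poset that the first case gives for this pair also omits $(\ka,\ka)$.

Case $\lm=\ka$ singular: Let $\theta=\cf\ka$. Neither $(\ka,\ka)$ nor $(\ka^+,\theta)$ is in $\mcS$, so every member of $\mcS$ is above $(\ka^{++},\alo)$ or $(\ka^+,\theta^+)$. Use Lemma~\ref{diag}.
\end{proof}

If the minimal pairs of an upward closed class are listed with $\ka$ increasing, then $\lm$ decreases, so there are finitely many. The theorem therefore describes the spectra as staircases.

\begin{corollary}\label{stairs}
Let $\alo=\ka_0<\ka_1<\dots<\ka_n\leq\lm_n<\dots<\lm_0$ be cardinals. Some boolean algebra has a spectrum whose minimal pairs are exactly the $(\lm_i,\ka_i)$ iff there is no $\mu$ with $\lm_n=\mu^+$ and $\ka_n\leq\cf\mu$. Every spectrum arises in this way.
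\end{corollary}
\begin{proof}
Let $\mcS$ be the upward closure of these pairs. Then $(\mu,\mu)\notin\mcS$ iff $\mu<\lm_n$. For such $\mu$, we have $(\mu^+,\cf\mu)\in\mcS$ iff $\mu^+=\lm_n$ and $\cf\mu\geq\ka_n$.
\end{proof}

We also obtain the hierarchy theorem for all pairs.

\begin{corollary}\label{hier}
For posets, and equally for boolean algebras, the \lkfn\ implies the $(\lm',\ka')$-FN iff one of the following holds.
\begin{enumerate}
\item $\lm\leq\lm'$ and $\ka\leq\ka'$.
\item $\lm'=\ka'$, $\lm=(\lm')^+$, and $\ka\leq\cf\lm'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Sufficiency follows from Lemma~\ref{collapse}. For necessity, take a cardinal $\Lambda>\lm,\lm'$. Let $\mcS$ consist of the pairs above $(\lm,\ka)$ or $(\Lambda,\alo)$, together with $(\mu,\mu)$ if $\lm=\mu^+$ and $\ka\leq\cf\mu$. Then $\mcS$ satisfies \eqref{m3} of Theorem~\ref{main}, and it contains $(\lm',\ka')$ only in the two listed cases.
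\end{proof}

\begin{remark}
For regular $\mu$, Proposition~3.1 of~\cite{fks} says that $B$ has the $\mu$-FN iff club-many $C\in[B]^\mu$ are $\mu$-subalgebras. (This means that for each $b\in B$, the set $\{c\in C:c\leq b\}$ has cofinality less than $\mu$.) The characterization fails at every singular $\mu$. Indeed, by Lemmas~\ref{transfer} and~\ref{diag}, some $B$ without the $\mu$-FN has a $(\mu^+,\mu)$-FN map $(f,g)$. If a subalgebra $C$ is closed under $f$, then $g(b)$ includes a cofinal subset of $\{c\in C:c\leq b\}$.
\end{remark}

\section{Unfolding a tree of amalgams}\label{trees}

The spaces of this section are obtained by iterating Milovich's amalgam construction~\cite{amal} along a tree of height $\om$ and adding a two-valued coordinate for each of certain branches. Deriving homogeneity from self-similarity is familiar for first countable spaces; see Dow and Pearl~\cite{dp}.

Fix an infinite cardinal $\mu$. Let $K={}^\mu2$, with zero element $0$, and let $\mathcal U$ be the family of nonempty clopen subsets of $K$. Put $I=\mathcal U\times2\times\mu$, and write $i\in I$ as $(U_i,c_i,\ell_i)$. Elements of $T={}^{<\om}I$ are \emph{nodes}, and elements of ${}^\om I$ are \emph{branches}. Let $\sigma^nb$ be the branch $b$ with its first $n$ entries deleted.

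\begin{definition}\
\begin{itemize}
\item A node or branch $b$ is \emph{alive} for $x\in{}^TK$ if $x_{b\res n}\in U_{b(n)}$ for all $n$ in the domain of $b$. Otherwise it is \emph{dead}.
\item A \emph{tail} of a branch $b$ is a set of nodes of the form $\{b\res n:n\geq m\}$. A set of branches is \emph{free} if its members can be assigned pairwise disjoint tails.
\item A set $E$ of branches is \emph{invariant} if $b\in E\Leftrightarrow\sigma b\in E$ for all branches $b$.
\end{itemize}
For invariant $E$, let $X(E)$ consist of the $(x,\varepsilon)\in{}^TK\times{}^E2$ such that
\begin{itemize}
\item[(X1)] $x_t=0$ for every node $t$ that is dead for $x$, and
\item[(X2)] if $b\in E$ is dead for $x$ and $n$ is least with $x_{b\res n}\notin U_{b(n)}$, then $\varepsilon_b=c_{b(n)}$.
\end{itemize}
\end{definition}

Fix an invariant $E$ and write $X=X(E)$. The conditions are closed, so $X$ is a Stone space. For $b\in E$ and $e<2$, let $X_{b,e}$ be the clopen set on which $\varepsilon_b=e$. It is nonempty: choose $x_{b\res n}\in U_{b(n)}$ for all $n$ and $x_t=0$ elsewhere, and $\varepsilon_b$ is unconstrained.

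If $p=(x,\varepsilon)\in X$ and $t$ is alive for $x$, then
\[
p/t=\bigl((x_{t\cat s})_{s\in T},(\varepsilon_{t\cat b})_{b\in E}\bigr)
\]
is again in $X$. Conversely, given $y\in K$ and points $p_i\in X$ for all $i$ with $y\in U_i$, there is a unique $p\in X$ with $x_\varnothing=y$ and $p/i=p_i$ for these $i$; the other coordinates are dictated by (X1) and (X2). For clopen $V\subseteq K$ and clopen $Z_i\subseteq X$, define the \emph{box}
\[
[V;(Z_i)_i]=\{p=(x,\varepsilon)\in X: x_\varnothing\in V,\text{ and }p/i\in Z_i\text{ whenever }x_\varnothing\in U_i\}.
\]
Only the $i$ with $V\cap U_i\neq\varnothing$ matter here. We need two observations.

\begin{itemize}
\item[(B)] $X_{b,e}=[V;(Z_i)_i]$, where $Z_{b(0)}=X_{\sigma b,e}$, every other $Z_i$ is $X$, and $V$ is $K$ if $c_{b(0)}=e$ and is $U_{b(0)}$ otherwise.
\item[(R)] If $V,V'\in\mathcal U$ and $\varphi\colon V\to V'$ is a homeomorphism, then there is a bijection $\rho\colon\{i:V\cap U_i\neq\varnothing\}\to\{j:V'\cap U_j\neq\varnothing\}$ with $\varphi[V\cap U_i]=V'\cap U_{\rho(i)}$. Subject to this equation, one value of $\rho$ may be prescribed.
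\end{itemize}
Here (B) follows from (X2), and (R) holds because each nonempty clopen subset of $V$ equals $V\cap U_i$ for exactly $\mu$ indices $i$, and likewise for $V'$. All members of $\mathcal U$ are homeomorphic to $K$, so $\varphi$ can be chosen to send any given point of $V$ to any given point of $V'$.

\begin{definition}
An \emph{unfolding} of a nonempty clopen $Z\subseteq X$ consists of a subtree $S$ of $T$ and, for $t\in S$, clopen sets $Z_t,O_t\subseteq X$ and $V_t\subseteq K$, such that $Z_\varnothing=Z$, each $Z_t$ is nonempty, and the following hold.
\begin{itemize}
\item[(U1)] For $t\in S$, we have $t\cat i\in S$ iff $V_t\cap U_i\neq\varnothing$.
\item[(U2)] $Z_t$ is the disjoint union of $O_t$ and $[V_t;(Z_{t\cat i})_i]$.
\item[(U3)] If $b\in E$ and $b\res n\in S$ for all $n$, then the coordinate $\varepsilon_{\sigma^nb}$ is constant on $Z_{b\res n}$ for some $n$.
\end{itemize}
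A \emph{leaf} is a node $t\in S$ with $V_t=\varnothing$, and hence $O_t=Z_t$. The \emph{code space} of the unfolding consists of those $z\in\prod_{t\in S}(O_t\oplus V_t\oplus\{*\})$ such that $z_\varnothing\neq*$ and, for all $t\cat i\in S$, we have $z_{t\cat i}\neq*$ iff $z_t\in V_t\cap U_i$.
\end{definition}

Each $p=(x,\varepsilon)\in Z$ has a \emph{code} $z$ in this space, defined as follows. We say that $p$ \emph{visits} the root. Suppose $p$ visits $t$; inductively, $t$ is alive and $p/t\in Z_t$. If $p/t\in O_t$, then $z_t=p/t$, and $p$ visits no proper extension of $t$. Otherwise $z_t=x_t\in V_t$, and $p$ visits $t\cat i$ iff $x_t\in U_i$. At unvisited nodes, $z_t=*$.

\begin{lemma}\label{code}
The coding map is a homeomorphism from $Z$ onto the code space.
\end{lemma}
\begin{proof}
By induction on $|t|$, the set of points visiting $t$ is clopen and $p\mapsto z_t$ is continuous.

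To prove injectivity, we recover $(x,\varepsilon)$ from $z$. Given $s\in T$, let $t$ be its longest visited initial segment. If $z_t\in O_t$, then $x_s$ is a coordinate of $z_t$. If $z_t\in V_t$, then either $s=t$ and $x_s=z_t$, or $s$ is dead and $x_s=0$. Now let $b\in E$. If $b$ has a longest visited initial segment $t$, then either $z_t\in O_t$ and $\varepsilon_b$ is a coordinate of $z_t$, or $b$ is dead and (X2) determines $\varepsilon_b$. If every $b\res n$ is visited, then (U3) determines $\varepsilon_b$.

By compactness, it remains to show that the range is dense. Fix $z$ in the code space and $n<\om$. For $t\in S$ with $|t|\leq n$ and $z_t\neq*$, choose $p_t\in Z_t$ by downward recursion on $|t|$. If $|t|=n$, choose it arbitrarily. If $|t|<n$ and $z_t\in O_t$, let $p_t=z_t$. If $|t|<n$ and $z_t\in V_t$, let $p_t$ be the point with root coordinate $z_t$ such that $p_t/i=p_{t\cat i}$ whenever $z_t\in U_i$; it is in $Z_t$ by (U2). The code of $p_\varnothing$ agrees with $z$ below level $n$.
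\end{proof}

An \emph{isomorphism} between two unfoldings consists of a tree isomorphism $t\mapsto t'$ and homeomorphisms $O_t\to O'_{t'}$ and $\varphi_t\colon V_t\to V'_{t'}$, such that $\varphi_t[V_t\cap U_i]=V'_{t'}\cap U_j$ whenever $(t\cat i)'=t'\cat j$. Applied coordinatewise, it gives a homeomorphism of the code spaces, and hence of the unfolded sets.

\begin{theorem}\label{homog}
Suppose that $E$ is invariant and that, for every $x\in{}^TK$, the members of $E$ alive for $x$ form a free set. Then $X=X(E)$ is homogeneous.
\end{theorem}
\begin{proof}
First, we show that $X_{b,e}\cong X$ for all $b\in E$ and $e<2$. Unfold $X_{b,e}$ along $b$: at $t=b\res n$, let $Z_t=X_{\sigma^nb,e}$ and $O_t=\varnothing$, and let $V_t$ be given by (B). All other nodes required by (U1) are leaves with $Z_t=X$. Choose homeomorphisms $\varphi_n\colon V_{b\res n}\to K$ and put $W_n=\varphi_n[U_{b(n)}]$.

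Consider the branches $d$ with $d(n)\in\{(W_n,0,0),(W_n,1,0)\}$ for all $n$. They are all alive for any $x$ with $x_t\in W_{|t|}$ for all $t$. They do not form a free set, since there are uncountably many of them and they pass through only countably many nodes. So one such $d$ is not in $E$. Unfold $X$ along $d$: at $t=d\res n$, let $Z_t=X$, $O_t=\varnothing$, and $V_t=K$, and let all other nodes be leaves with $Z_t=X$. Condition (U3) is vacuous because $d\notin E$. Apply (R) to each $\varphi_n$, prescribing $\rho(b(n))=d(n)$. This shows that the two unfoldings are isomorphic, so $X_{b,e}\cong X$.

Second, a clopen box $[V;(Z_i)_i]$ is homeomorphic to $X$ if $V\neq\varnothing$ and all $Z_i\cong X$. Indeed, this box and $X=[K;(X)_i]$ have unfoldings in which $O_\varnothing=\varnothing$ and all nodes of length one are leaves, and these are isomorphic by (R). Splitting $K$ in two, we get in particular $X\cong X\oplus X$.

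Third, we build an unfolding of $X$ adapted to a given point $p=(x,\varepsilon)$. Let $R$ be the tree of nodes alive for $x$. Assign disjoint tails to the members of $E$ alive for $x$. If $t=b\res n$ is in the tail assigned to $b$, put $H_t=X_{\sigma^nb,\varepsilon_b}$; for all other nodes, put $H_t=X$. Let $Z_t=H_t$, except that $Z_t=X$ when $t$ is the first node of an assigned tail. Then $Z_\varnothing=X$, and $p/t\in H_t\subseteq Z_t$ for all $t\in R$. By (B) and the disjointness of the tails, for each $t\in R$ there is a clopen $N_t\ni x_t$ such that
\[
H_t=[N_t;(Z_{t\cat i})_i],
\]
where at most one $Z_{t\cat i}$ differs from $X$. Choose a clopen $V_t$ with $x_t\in V_t\subsetneq N_t$, and set
\[
O_t=[N_t\setminus V_t;(Z_{t\cat i})_i]\cup(Z_t\setminus H_t).
\]
The set $Z_t\setminus H_t$ is empty or of the form $X_{b,e}$. So $O_t\cong X$, by the first two steps.

Let $S$ consist of $R$ and all $t\cat i$ with $t\in R$ and $V_t\cap U_i\neq\varnothing$. Make the nodes of $S\setminus R$ leaves; for these, $O_t=Z_t=X$. Then (U1) and (U2) hold. If $b\in E$ runs through $S$, then it runs through $R$, so it is alive, and $Z_{b\res n}=X_{\sigma^nb,\varepsilon_b}$ for all large $n$. This gives (U3). The code of $p$ has $z_t=x_t$ for $t\in R$ and $z_t=*$ elsewhere.

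Finally, let $p'=(x',\varepsilon')$ be another point, with its own adapted unfolding. We build an isomorphism level by level. Given matched nodes $t\in R$ and $t'\in R'$, choose a homeomorphism $\varphi_t\colon V_t\to V'_{t'}$ with $\varphi_t(x_t)=x'_{t'}$, and match immediate successors using (R). We have $x_t\in U_i$ iff $x'_{t'}\in U_{\rho(i)}$, so $R$ is matched with $R'$ and leaves with leaves. All the sets $O_t$ and $O'_{t'}$ are homeomorphic to $X$, so we obtain an isomorphism. It sends the code of $p$ to the code of $p'$. By Lemma~\ref{code}, some autohomeomorphism of $X$ sends $p$ to $p'$.
\end{proof}

\section{Applications to compacta}\label{cpct}

We use $(\lm,\ka)$-open generation only through the following results. Recall that a regular cardinal $\nu$ is a \emph{caliber} of a space if, among any $\nu$ nonempty open sets, some $\nu$ share a point.

\begin{theorem}[\cite{m}, Theorems 4.4, 4.6, 4.10]\label{known}
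Let $\lm>\ka$ be regular infinite cardinals.
\begin{enumerate}
\item A Stone space is $(\lm,\ka)$-openly generated iff its clopen algebra has the \lkfn.
\item A product of compacta of weight less than $\lm$ is $(\lm,\alo)$-openly generated.
\item If $Y$ is $(\lm,\alo)$-adic, then every regular $\nu\geq\lm$ is a caliber of $Y$, and either $w(Y)<\lm$ or $w(Y)=\pi\chi(Y)$.
\end{enumerate}
\end{theorem}

Milovich noted that under $\neg\mathrm{CH}$ the last assertion fails with $\aleph_1$ in place of $\alo$, and asked for a ZFC example. Lemma~\ref{transfer} supplies arbitrarily large ones.

\begin{example}
Let $\mu>\cf\mu=\om$. Let $P$ consist of all $b\in{}^\om\mu$ and of elements $l_t,u_t$ for $t\in{}^{<\om}\mu$. Declare $l_t<b<u_t$ if $t\subseteq b$, and $l_t<u_s$ if $t\subseteq s$ or $s\subseteq t$. Send each $p\in P$ to the set consisting of $p$ and all $l_s,u_s$ such that $s$ is a finite initial segment of the sequence that indexes $p$. This is an $\aleph_1$-FN map. So $\Ult(B(P))$ is $(\aleph_2,\aleph_1)$-openly generated, and its weight is $\mu^{\alo}>\mu$.

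In a nonempty meet of literals, replace each $\hat b$ by $\hat l_{b\res n}$ and each $-\hat b$ by $-\hat u_{b\res n}$. The meet shrinks. It stays nonempty if $n$ exceeds the lengths of the finite sequences involved and the restrictions $b\res n$ of the infinite ones are distinct. Hence the $\pi$-weight, and so the $\pi$-character, is at most $\mu$.
\end{example}

We turn to homogeneous compacta. With $\theta=\cont^+$, the next theorem answers the first half of \cite[Question~4.11]{m}. The construction of the space goes back to Pashenkov~\cite{pa}; what we add is the failure of the $\theta$-FN.

\begin{theorem}\label{dyadic}
For every infinite cardinal $\theta$, there is a homogeneous dyadic Stone space whose clopen algebra lacks the $\theta$-FN. It is not $(\lm,\ka)$-openly generated for any regular $\ka<\lm\leq\theta$.
\end{theorem}
\begin{proof}
Let $G$ be the compact group ${}^{\theta^+}2$. Let $B$ be the algebra of subsets of $G\times{}^G2$ generated by the sets $U\times{}^G2$ and $\{(x,z):x\in U,\ z(y)=1\}$, where $U\subseteq G$ is clopen and $y\in G\setminus U$. These sets are clopen, so $\Ult(B)$ is a continuous image of $G\times{}^G2$. The maps
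\[
(x,z)\mapsto\bigl(x+a,\ z(\,\cdot+a)+w\bigr)\qquad(a\in G,\ w\in{}^G2)
\]
preserve $B$ and form a transitive group. Hence $\Ult(B)$ is homogeneous.

For each $c\in B$ there is a finite $s(c)\subseteq\theta^+$ such that, if $x$ vanishes on $s(c)$, then changing $z(0)$ does not affect whether $(x,z)\in c$. This is true of the generators and is preserved by boolean operations. For $\xi,\eta<\theta^+$, define elements $a_\xi\subseteq b_\eta$ of $B$ by
\begin{align*}
a_\xi&=\{(x,z):x(\xi)=1\text{ and }z(0)=1\},\\
b_\eta&=\{(x,z):x(\eta)=0\text{ or }z(0)=1\}.
\end{align*}
If $a_\xi\subseteq c\subseteq b_\eta$ and $x$ is the characteristic function of $\{\xi,\eta\}$, then $(x,z)\in c$ iff $z(0)=1$. So $s(c)$ meets $\{\xi,\eta\}$.

Suppose $h$ is a $\theta$-FN map, and put $H(\xi)=\bigcup s[h(a_\xi)\cup h(b_\xi)]$. Then $|H(\xi)|<\theta$, and for all $\xi,\eta$ we have $\xi\in H(\eta)$ or $\eta\in H(\xi)$. Choosing $\eta\notin\bigcup_{\xi<\theta}H(\xi)$ gives $\theta\subseteq H(\eta)$, a contradiction. The last claim follows from Theorem~\ref{known}.
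\end{proof}

For the second half of the question, we use Shelah's principle $\mathrm{ADS}_\mu$. It asserts that there are unbounded sets $A_\alpha\subseteq\mu$, for $\alpha<\mu^+$, such that for each $\beta<\mu^+$ the sets $A_\alpha$ with $\alpha<\beta$ can be made pairwise disjoint by removing a bounded part from each. For singular $\mu$, it follows from $\square_\mu$, and even from weak square~\cite{cfm}. Without homogeneity, ccc compacta that lack caliber $\mu^+$, where $\cf\mu=\om$, have long been known under GCH; see Argyros and Tsarpalias~\cite{at}. The diagonalization below is in the spirit of such examples.

\begin{theorem}\label{big}
Suppose that $\mu$ is an uncountable strong limit cardinal of cofinality $\om$, that $2^\mu=\mu^+$, and that $\mathrm{ADS}_\mu$ holds. Then there are homogeneous Stone spaces $X_0$ and $X_1$ of weight $\mu^+$ such that $\mu^+$ is not a caliber of $X_0$ and the $\pi$-weight of $X_1$ is at most $\mu$.
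\end{theorem}
\begin{proof}
We use the notation of Section~\ref{trees}. To build $X_0$, put $\gamma_n=0$ for all $n$. To build $X_1$, put $\gamma_n=n\bmod2$. By $\mathrm{ADS}_\mu$, there are increasing functions $a_\alpha\colon\om\to\mu$, for $\alpha<\mu^+$, such that for each $\beta<\mu^+$ there are $m_\alpha<\om$ making the sets $\{a_\alpha(n):n\geq m_\alpha\}$, $\alpha\leq\beta$, pairwise disjoint. Enumerate ${}^TK$ as $\{x^\beta:\beta<\mu^+\}$.

For each $\alpha<\mu^+$ we define a branch $b_\alpha$. Write $\alpha\times T$ as an increasing union of sets $D_{\alpha,n}$, $n<\om$, of size less than $\mu$. Given $b_\alpha\res n$, let $Y\subseteq K$ consist of $0$ and all $x^\beta_s$ such that
\[
s=t\cat\langle b_\alpha(k),\dots,b_\alpha(n-1)\rangle,\qquad(\beta,t)\in D_{\alpha,n},\quad k\leq n.
\]
Since $2^{|Y|}<\mu$, there are distinct $\xi,\eta<\mu$ with $y(\xi)=y(\eta)$ for all $y\in Y$. Thus $U=\{y\in K:y(\xi)\neq y(\eta)\}$ is in $\mathcal U$ and misses $Y$. Put $b_\alpha(n)=(U,\gamma_n,a_\alpha(n))$. Now let
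\[
E_\alpha=\{t\cat\sigma^kb_\alpha:t\in T,\ k<\om\},\qquad E=\bigcup_{\alpha<\mu^+}E_\alpha,\qquad X=X(E).
\]
The set $E$ is invariant and has size $\mu^+$. Moreover,
\begin{equation}\label{dead}
\text{if $\beta<\alpha$, then every member of $E_\alpha$ is dead for $x^\beta$.}
\end{equation}
Indeed, given $t\cat\sigma^kb_\alpha$, choose $n\geq k$ with $(\beta,t)\in D_{\alpha,n}$. The node $s$ displayed above is an initial segment of this branch, the next entry is $b_\alpha(n)$, and $x^\beta_s\notin U_{b_\alpha(n)}$.

Next, we show that $\bigcup_{\alpha\leq\beta}E_\alpha$ is free for each $\beta<\mu^+$. Take $(m_\alpha)_{\alpha\leq\beta}$ as above. Write each member as $b=t\cat\sigma^kb_\alpha$ with $\alpha\leq\beta$ and $k\geq m_\alpha$, and assign to it the tail of nodes longer than $t$. Any node $s$ in this tail determines $b$: the third coordinate of its last entry is $a_\alpha(n)$ for unique $\alpha\leq\beta$ and $n\geq m_\alpha$, and then $b=s\cat\sigma^{n+1}b_\alpha$. So the tails are disjoint. By \eqref{dead} and Theorem~\ref{homog}, $X$ is homogeneous.

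For each $b\in E$, there are two points of $X$ that differ only in the coordinate $\varepsilon_b$. So the clopen sets $X_{b,1}$ are distinct. As $X\subseteq{}^TK\times{}^E2$, we get $w(X)=\mu^+$.

Suppose $\gamma_n=0$ for all $n$. If $(x^\beta,\varepsilon)\in X_{b_\alpha,1}$, then $b_\alpha$ is alive for $x^\beta$ by (X2), so $\alpha\leq\beta$ by \eqref{dead}. Thus no point lies in $\mu^+$ of the nonempty open sets $X_{b_\alpha,1}$, and $\mu^+$ is not a caliber.

Suppose instead that $\gamma_n=n\bmod2$. We claim that the nonempty sets of the form $\{(x,\varepsilon)\in X:x\in C\}$, with $C\subseteq{}^TK$ clopen, form a $\pi$-base. There are at most $\mu$ of them. Let $N$ be a basic neighborhood of $(x,\varepsilon)\in X$ that depends only on finite sets of coordinates $F\subseteq T$ and $G\subseteq E$. For each alive $b\in G$, choose $n_b$ such that $c_{b(n_b)}=\varepsilon_b$ and $0\notin U_{b(n_b)}$, and so large that $b\res n_b$ is not an initial segment of any member of $F\cup(G\setminus\{b\})$. Let $x'_s=0$ if $s$ extends or equals one of the nodes $b\res n_b$, and let $x'_s=x_s$ otherwise.

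Then $x'$ satisfies (X1), so it is the first coordinate of a point of $X$. It agrees with $x$ on $F$. Every $b\in G$ is dead for $x'$, and the value that (X2) dictates at $b$ is $\varepsilon_b$. This last statement remains true throughout a neighborhood of $x'$. So, for a small enough clopen $C\ni x'$, every point of $X$ with first coordinate in $C$ lies in $N$. This proves the claim.
\end{proof}

\begin{corollary}\label{adic}
Suppose that $0^\sharp$ does not exist, as is the case if $V=L$. Then for every regular uncountable $\lm$ there is a homogeneous compactum that is not $(\lm,\alo)$-adic. In particular, it is not a continuous image of a product of compacta of weight less than $\lm$.
\end{corollary}
\begin{proof}
Let $\mu>\lm$ be a strong limit cardinal of cofinality $\om$. Jensen's covering theorem~\cite{dj} yields $2^\mu=\mu^+$ and $\square_\mu$, so Theorem~\ref{big} applies. By Theorem~\ref{known}, both $X_0$ and $X_1$ are as required.
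\end{proof}

\begin{question}
By Corollary~\ref{adic}, a model in which all homogeneous compacta are $(\cont^+,\alo)$-adic would require large cardinals. Is there such a model, or is there a counterexample in ZFC? Theorem~\ref{big} also leaves open whether $\cont^+$ itself is a caliber of every homogeneous compactum. Finally, which of the staircases in Corollary~\ref{stairs} are spectra of clopen algebras of homogeneous Stone spaces?
\end{question}

\end{document}
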